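\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}

\newcommand{\co}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\floatname{algorithm}{Protocol}

\title{Passively Mobile Machines that Recover from Transient Faults in Polylogarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Passively Mobile Machines that Recover in Polylogarithmic Time}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
We study how fast $n$ passively mobile agents with logarithmic memories can recover after an adversary has overwritten \emph{all} of these memories. The agents know $n$, which is necessary for self-stabilization. The best known self-stabilizing leader election protocols need almost linear time with $\co(\log n)$ bits per agent, and almost linearly many bits for polylogarithmic time. We give a protocol that, from any configuration, \emph{elects a leader and counts all inputs exactly in $\co(\log^2 n)$ time}. It comes in three versions. If the agents have unique ids, it uses $\co(\log n)$ bits and no schedule can change the outputs after recovery. If they are anonymous, the same holds at the price of an unbounded counter, which grows by at most one per interaction. If they are anonymous and strictly limited to $\co(\log n)$ bits, then, for any constant $c$, the outputs survive every schedule that leaves no agent idle for $n^{c+1}$ steps, and so they last for expected time at least $e^{n^c}$. The case that combines anonymity, a fixed finite memory and arbitrary schedules remains open. Earlier self-stabilizing protocols assign the ranks $1,\ldots,n$ to the agents. Our main idea is to replace ranks by a \emph{fractional ranking}, which certifies the outputs just as well, and which can be both built and tested quickly. We also solve collision detection, with no relaxation of its correctness requirement, in $\co(\log^2 n)$ time with polynomially many states. The previous bound was $\co(\sqrt{n\log n})$.
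\end{abstract}

\section{Introduction}

In the \emph{Population Protocol} model of Angluin \emph{et al.} \cite{AADFP06}, finite-state agents compute through pairwise interactions that they do not control. Chatzigiannakis, Michail, Nikolaou, Pavlogiannis and Spirakis \cite{CMNPS} replaced the automata by Turing Machines and obtained the \emph{PM} model. They showed that agents with $\co(\log n)$ bits stably compute exactly the symmetric predicates in $NSPACE(n\log n)$. In their construction the agents first number themselves consecutively, and the first agent then starts a simulation. That work closes by asking whether the model is fault-tolerant, and under which preconditions.

We take up this question for \emph{transient} faults. An adversary may put every agent in any state. The population must return to correct outputs and keep them, that is, it must be \emph{self-stabilizing}. The benchmark task is leader election, whose difficulty lies in detecting that there is \emph{no} leader. A timeout is not enough, since the leader may just have been idle for a while. The agents need a proof.

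The known protocols obtain this proof from a \emph{ranking}. The agents hold the ranks $1,\ldots,n$, and if rank $1$ is missing then two agents hold the same rank. Both assigning the ranks and finding a repeated rank have turned out to be expensive. After a series of improvements, the product of time and memory is still about $n$. In contrast, without faults a leader can be elected in logarithmic time.

In this work, we show that recovery is possible in polylogarithmic time with logarithmic memory, under any one of three preconditions. We do not rank the agents. Instead, we divide a known supply of numbered \emph{coins} among them, so that all receive almost exactly the value that they are due. If the outputs are wrong, then the supply cannot cover what the agents hold, and some coin has two owners. The coins are designed so that any such duplication outweighs all rounding errors together. It can therefore be located by computing logarithmically many sums.

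\subsection{Other Previous Work}

Self-stabilizing population protocols were introduced in \cite{AAFJ08}. For leader election, anonymous agents must know $n$ exactly and need at least $n$ states \cite{CIW12}. Burman \emph{et al.} \cite{BCC21} began the study of recovery time. They observed that $\Omega(\log n)$ time is necessary, and gave a protocol with $\co(n)$ states and $\co(n)$ time and a protocol with $\co(\log n)$ time and quasipolynomially many \emph{bits}. The trade-off was improved by Austin \emph{et al.} \cite{ABFGH25} and by Sudo \cite{Su26}. The best current bound is due to Austin, Hintze, Sudo and Tixeuil \cite{AHST26} and to Kanaya, Sasada, Ooshita and Inoue \cite{KSOI26}. It is $\co((n/\rho)\log\rho)$ expected time with $\co(\rho+\log n)$ bits, for $2\le\rho\le n$. All of these protocols rank the agents. Even from a clean start, the ranking procedure of \cite{Su26} takes $\co(\sqrt n\log n)$ time with $\co(\log n)$ bits. Self-stabilizing exact majority is solved in linear time in \cite{Ka25}. Unique ids were proposed as a precondition for fault-tolerance by Guerraoui and Ruppert \cite{GR09}.

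Burman \emph{et al.} also posed \emph{collision detection}, in which correctly initialized agents must decide whether their given ranks are distinct. Araya and Sudo \cite{AS24} solved it in $\co(\sqrt{n\log n})$ expected time with polynomially many states.

\emph{Loosely-stabilizing} protocols keep the leader only for a long expected time, and need only an upper bound on $n$. In that setting, recovery time $\co(\tau\log n)$ is achieved with holding time $\Omega(n^\tau)$, and the recovery time must be at least logarithmic in the holding time; see \cite{SEIM21}. Our third version is not subject to this bound because it knows $n$ exactly.

We use several existing tools. Checking a certificate and rebuilding it on failure is the method of \cite{APVD94}. Our clock is a variant of the propagating timers of loosely-stabilizing protocols \cite{SEIM21}. Sums are computed by averaging \cite{MAABS15}. Ranges are handed out by repeated halving, as in \cite{GJLL21}. Rounding errors are reduced by a variant of the cancellation and doubling of \cite{AAE08}. Finding a duplicate as a positive coordinate of a vector is an idea from data streams \cite{GRa09,JST11}, as is the use of four-wise independent signs \cite{AMS99}. Exposing two holders of one rank by conflicting random values appears in \cite{BCC21,AS24,ABFGH25}. Cyclic sequence numbers combined with a bounded message lifetime are folklore in networking. To our knowledge, fractional rankings, their construction and the coins that make them testable are new.

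\section{Our Results - Roadmap}

In Section \ref{sec:model}, we define the model, the task and three settings, called (I), (U) and (B). In Section \ref{sec:cert}, we introduce fractional rankings and show that they certify the outputs. Section \ref{sec:clock} provides a clock that recovers from any configuration. In Section \ref{sec:build}, we build a fractional ranking in $\co(\log^2 n)$ time, and in Section \ref{sec:expose} we expose an invalid one within the same time. Section \ref{sec:main} combines these parts into our main result (Theorem \ref{the:main}), which Table \ref{tab:res} compares with earlier work. In Section \ref{sec:cons}, we apply it to symmetric predicates (Corollary \ref{cor:pred}) and solve collision detection (Theorem \ref{the:cd}). Section \ref{sec:conc} discusses what remains open.

\begin{table}
\centering
\caption{Recovery of a unique leader from an arbitrary configuration, with $n$ known. Here $t$ is the number of interactions so far and $K$ is the largest counter value in the initial configuration. Each of our settings relaxes one requirement of the first two rows.}
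\label{tab:res}
\begin{tabular}{l|l|l|l|l}
 & Agents & Expected time & Bits & Outputs are kept\\ \hline
\cite{AHST26,KSOI26} & anonymous & $\co(n\log\log n/\log n)$ & $\co(\log n)$ & forever\\
\cite{AHST26,KSOI26} & anonymous & $\co(\log^2 n)$ & $\co(n/\log n)$ & forever\\ \hline
(I) & with ids & $\co(\log^2 n)$ & $\co(\log n)$ & forever\\
(U) & anonymous & $\co(\log^2 n)$ & $\co(\log(n+K+t))$ & forever\\
(B) & anonymous & $\co(\log^2 n)$ & $\co(\log n)$ & for time $e^{n^c}$
\end{tabular}
\end{table}

\section{The Model}\label{sec:model}

The population $V$ consists of $n$ agents on a complete communication graph. Every agent $u$ has read-only access to $n$ and to its input symbol, which belongs to a fixed finite alphabet $X$. In an \emph{interaction}, two agents learn each other's memory contents and which of them is the initiator. Then both update their memories deterministically.

In the PM model, this is done by placing the whole memory on the outgoing message tape. As usual for population protocols, we treat an interaction and its update as one atomic step. Our updates are computable in space linear in the length of the memories and of $n$ in binary. So our space bounds hold both as tape lengths and as logarithms of the number of states.

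A \emph{configuration} gives the memory contents of all agents. The initial configuration is arbitrary. The \emph{uniform scheduler} picks an ordered pair of distinct agents independently and uniformly in each step. \emph{Time} is the number of interactions divided by $n$. A schedule is \emph{$G$-bounded} if every agent takes part in at least one of any $G$ consecutive interactions. Note that this does not restrict who meets whom.

The \emph{census} is the vector that gives, for each $\sigma\in X$, the number of agents with input $\sigma$.

\begin{definition}
Each agent outputs a \emph{leader bit} and a vector indexed by $X$. A configuration is \emph{correct} if exactly one leader bit is set and every output vector is the census. It is \emph{output stable} if no sequence of interactions starting from it changes any output.
\end{definition}

We consider the following three settings.
\begin{description}
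\item[(I)] The agents have distinct read-only ids of $\co(\log n)$ bits. They do not know which ids are present.
\item[(U)] The agents are anonymous and may store unbounded counters, as the tapes of the PM model permit.
\item[(B)] The agents are anonymous and have $\co(\log n)$ bits. We fix an integer $c\geq1$, put $G=n^{c+1}$, and require the outputs to be kept under $G$-bounded schedules.
\end{description}

Throughout, $\log$ is binary, intervals are intervals of integers, and $n$ is larger than a suitable constant. We make no attempt to optimize constants.

\section{Certifying the Outputs by Fractional Ranks}\label{sec:cert}

\subsection{Coins}

Let
\[
h=\lceil 2\log n\rceil,\qquad \theta=2^h,\qquad L=2h,\qquad W=2^L=\theta^2 .
\]
A \emph{rod} is an interval $[iW,(i+1)W)$. We divide each rod into \emph{cells} of length $4\theta$, numbered from $0$. For $0\le i\le h+1$, we cut cell $i$ into two intervals, the first of length $\theta+2^i$. We cut cell $h+2$ into two intervals, the first of length $\theta$. These intervals, together with the uncut cells, are the \emph{coins}. Every coin has length at least $\theta\geq n^2$.

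Although all coins are long, small amounts can be paid by giving change.

\begin{lemma}\label{lem:pay}
Let $u$ and $v$ hold disjoint unions of coins, and let $0\le i<L$. Suppose that $u$ holds a whole rod and, if $i\le h+1$, that $v$ does too. Then $u$ can \emph{pay} $2^i$ to $v$: they can redistribute their coins so that a net length of $2^i$ passes from $u$ to $v$. Each of them breaks at most one rod, and the number of intervals that each holds grows by at most $2$.
\end{lemma}
\begin{proof}
If $i\ge h+2$, then $u$ hands over the first $2^i$ points of a rod, which form a union of cells. Otherwise, $u$ hands over the first coin of cell $i$ of a rod, and $v$ returns the first coin of cell $h+2$ of one of its own rods.
\qed
\end{proof}

\subsection{Records}

Let $J=X\cup\{\mathit{leader},\mathit{follower}\}$, identified with $\{0,\ldots,|J|-1\}$. Each agent has exactly two \emph{types} in $J$: its input symbol, and the one given by its leader bit. Its \emph{demand} $w_j(u)$ is $4$ if it has type $j$, and $3$ otherwise.

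Let $N=(N_\sigma)_{\sigma\in X}$ be a vector of nonnegative integers with sum $n$. We extend it by $N_{\mathit{leader}}=1$ and $N_{\mathit{follower}}=n-1$, and define the \emph{supplies}
\[
U_j(N)=\bigl[\,4njW,\ 4njW+(3n+N_j)W\,\bigr),\qquad U(N)=\bigcup_{j\in J}U_j(N).
\]
The $U_j(N)$ are disjoint unions of rods. Since $W<4n^4$, they lie in $[0,n^6)$.

\begin{definition}
The \emph{record} of an agent $u$ consists of its leader bit, its output vector $N$, and a \emph{share} $S_j(u)$ for each $j\in J$. A share is stored as a list of at most $24$ intervals. The record is \emph{well-formed} if $N$ is as above and every $S_j(u)$ is a union of coins with
\[
S_j(u)\subseteq U_j(N)\qquad\mbox{and}\qquad |S_j(u)|\ \geq\ w_j(u)W-1 .
\]
The records are \emph{consistent} if they are all well-formed and contain the same $N$. They form a \emph{fractional ranking} if, in addition, the sets $S(u)=\bigcup_jS_j(u)$ are pairwise disjoint.
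\end{definition}

A record occupies $\co(\log n)$ bits. For consistent records, the \emph{excess} of a set $R\subseteq U(N)$ is
\[
g(R)=\sum_{u\in V}|S(u)\cap R|-|R| .
\]
It is additive over disjoint sets. A coin has positive excess exactly when it has at least two owners, and then its excess is at least $\theta$.

\begin{lemma}\label{lem:cert}
(i) If the records form a fractional ranking, then the configuration is correct. (ii) If they are consistent, then $g(U(N))\geq-|J|n$.
\end{lemma}
\begin{proof}
Let $T_j$ be the true number of agents of type $j$. Then $\sum_jT_j=2n=\sum_jN_j$, and consistency gives
\begin{equation}\label{eq:total}
\sum_{u}|S_j(u)|\ \geq\ (3n+T_j)W-n .
\end{equation}
(i) By disjointness, the left side is at most $(3n+N_j)W$. Since $W>n$, we get $T_j\le N_j$ for all $j$. The two sums are equal, so $T_j=N_j$ for all $j$.\\
(ii) Sum (\ref{eq:total}) over $j$ and subtract $|U(N)|=\sum_j(3n+N_j)W$.
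\qed
\end{proof}

Part (ii) explains why the coins must be long. The total shortfall is $\co(n)$, so it cannot hide the excess of even one duplicated coin.

\section{Organizing the Computation into Phases}\label{sec:clock}

The agents repeat forever a sequence of $P=\co(\log n)$ phases. Let $\lambda$ be the least multiple of $8$ above $\kappa\ln n$, where $\kappa$ is a sufficiently large constant. The number $P$ will not depend on $\kappa$.

\subsection{Regular Blocks}

A \emph{block} is a sequence of $\lambda n$ consecutive interactions. Place a token on some agent. Whenever its holder interacts, let the token either stay or move to the partner. Such a sequence of choices is a \emph{chain}. Its \emph{length} is the number of interactions in which the current holder takes part.

\begin{definition}
A block is \emph{regular} if the following hold.
\begin{enumerate}
\item Every chain through the block has length between $\lambda/2$ and $10\lambda$.
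\item Give any one agent the value $1$ and all others the value $0$, and let each interacting pair replace its values by their average. At the end of the block, all values are within $e^{-\lambda/4}$ of $1/n$.
\end{enumerate}
\end{definition}

Regularity depends only on the unordered pairs that interact. In the second condition all final values are positive. Hence a regular block contains a chain from every agent to every agent.

\begin{lemma}\label{lem:reg}
A block is regular with probability at least $1-3ne^{-\lambda/4}$.
\end{lemma}
\begin{proof}
Fix a starting agent. In each step, a given chain is replaced with probability $2/n$ by two chains that are longer by one. So, for $y>0$, the sum of $y^{\mathrm{length}}$ over all chains has expectation
\[
\Bigl(1+\tfrac2n(2y-1)\Bigr)^{\lambda n}\le e^{2(2y-1)\lambda}.
\]
By Markov's inequality with $y=1/4$, a chain of length at most $\lambda/2$ exists with probability at most $(2/e)^\lambda$. With $y=e$, a chain of length at least $10\lambda$ exists with probability at most $e^{-\lambda}$.

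For the second condition, let $\Phi\le1$ be the sum of the squared deviations of the values from $1/n$. Averaging two values $a,a'$ lowers $\Phi$ by $(a-a')^2/2$, and the expectation of this is $\Phi/(n-1)$. Hence $\E\Phi\le e^{-\lambda}$ at the end of the block, and $\Phi>e^{-\lambda/2}$ has probability at most $e^{-\lambda/2}$.

Each of the three bounds is at most $e^{-\lambda/4}$. Sum them over the $n$ starting agents.
\qed
\end{proof}

\subsection{The Clock}

Let $\Delta=50\lambda$ and $D=(P+1)\Delta$. Every agent has variables $clock\in[0,D)$ and $phase\in[0,P]$, a record, and a \emph{signature} (Section \ref{sec:confirm}). All its other variables are \emph{scratch} variables. Each phase has an \emph{entry action} and a \emph{rule}, used as in Protocol \ref{prot:frame}. For phases $0$ and $1$, both are empty. An instruction that cannot be carried out, because its data are malformed or a variable would overflow, is skipped.

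\begin{algorithm}
\caption{An interaction between $u$ and $v$}\label{prot:frame}
\begin{algorithmic}[1]
\STATE both agents update the ages of their claims (Section \ref{sec:confirm})
\STATE both set $clock\leftarrow(\min\{clock_u,clock_v\}+1)\bmod D$; let $q=\lfloor clock/\Delta\rfloor$
\FOR{each of the two agents}
  \IF{$q=0$}
    \STATE $phase\leftarrow0$; erase the scratch variables
  \ELSIF{$q>phase$}
    \STATE $phase\leftarrow q$; perform the entry action of phase $q$
  \ENDIF
\ENDFOR
\IF{$phase_u=phase_v$}
  \STATE apply the rule of this phase
\ENDIF
\end{algorithmic}
\end{algorithm}

Call a configuration \emph{starting} if all clocks are at most $20\lambda$, all agents are in phase $0$, and all scratch variables are erased.

\begin{lemma}\label{lem:clock}
(i) From any configuration, if the next $100(P+1)+1$ blocks are regular, then one of them ends in a starting configuration.

(ii) From a starting configuration, suppose that the next $100P+1$ blocks are regular. Then among them are blocks $B_1,\ldots,B_P$, in this order, such that all agents are in phase $q$ throughout $B_q$. Before $B_1$, only phases $0$ and $1$ occur. Between $B_q$ and $B_{q+1}$, every agent changes its phase exactly once, from $q$ to $q+1$. Whether a block is $B_q$ is determined before it begins.
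\end{lemma}
\begin{proof}
A \emph{wrap} is an interaction in which two clocks pass from $D-1$ to $0$. Let $\mu_i$ be the least clock after block $i$. We use two facts.

First, along any chain, the clock of the holder grows by at most the length of the chain. Following chains from an agent with the least clock, we see that all clocks are at most $\mu_{i-1}+10\lambda$ at the end of block $i$. They are then at most $\mu_{i-1}+20\lambda$ throughout block $i+1$.

Second, suppose that block $i$ has no wrap. Then the least clock never decreases during it. By tracing the minimum backwards, every final clock equals some initial clock plus the length of a chain. Thus $\mu_i\ge\mu_{i-1}+\lambda/2$.

(i) Since $100(P+1)\lambda/2=D$, some block $i\le100(P+1)$ has a wrap. Then $\mu_i\le10\lambda$, so all clocks are at most $20\lambda<\Delta$ after block $i+1$. Every agent has interacted in that block, and its last interaction had $q=0$.

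(ii) Number the blocks from $1$ again, so that $\mu_0\le20\lambda$. We claim that, as long as $\mu_{i-1}<P\Delta+10\lambda$, block $i$ has no wrap and all clocks stay in $[\mu_{i-1},\mu_{i-1}+30\lambda]$ during it. For $i=1$, the upper bound holds because the clocks begin at most at $20\lambda$. For $i>1$, it follows from the first fact and, inductively, from $\mu_{i-2}\le\mu_{i-1}$. The upper bound is below $D-1$, so there is no wrap, and the lower bound follows.

Let $B_q$ be the first block $i$ with $\mu_{i-1}\ge q\Delta$. The increments of $\mu$ lie between $\lambda/2$ and $10\lambda$. Hence $i\le100q+1$ and $\mu_{i-1}<q\Delta+10\lambda$. So no clock reaches $(q+1)\Delta$ before the end of $B_q$. Also, no clock is below $q\Delta$ from the beginning of $B_q$ to the end of $B_P$. The statements about phases now follow from Protocol \ref{prot:frame}.
\qed
\end{proof}

We call the execution in (ii) a \emph{round}, and $B_q$ the \emph{core} of phase $q$. Every agent enters a phase before its core and leaves it afterwards.

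\begin{remark}\label{rem:prob}
To bound the probability that a phase fails, we condition on the history up to the beginning of its core. We then apply its rule to $\lambda n$ independent uniform interactions. If the core is regular, this is exactly what the protocol does. Below, a statement about a round that holds ``except with probability $\varepsilon$'' means that the probability that the blocks are regular and the statement fails is at most $\varepsilon$.
\end{remark}

\subsection{Three Basic Phases}

Let $m=\lceil6\log n\rceil$.

\begin{description}
\item[Spread.] Every agent enters with a nonnegative integer. The rule replaces both values by their maximum.
\item[Sum.] Agent $u$ enters with an integer $a(u)\in[0,n^6]$ and sets $y(u)=n^4a(u)$. The rule replaces both values by their average, rounded down. The result is the integer nearest to $y(u)/n^3$.
\item[Draw.] In each of its first $4m$ interactions under this rule, an agent notes whether it is the initiator. The result is a string of $4m$ bits.
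\end{description}

\begin{lemma}\label{lem:basic}
In a round, every agent leaves Spread with the largest entry value and leaves Sum with $\sum_ua(u)$. Given the unordered pairs, the strings that one agent obtains in different Draw phases are independent and uniform. The strings of one Draw phase are pairwise distinct, except with probability $n^{-6}$.
\end{lemma}
\begin{proof}
In Spread, the maximum travels along chains to all agents during the core.

Consider Sum without rounding. The mean of the values is always $n^3\sum_ua(u)$, and all values lie in $[0,n^{10}]$. By linearity and regularity, they are within $n^{11}e^{-\lambda/4}\le1$ of the mean after the core. Further averaging preserves this. Each interaction adds at most $1$ to the largest rounding error, and a round has fewer than $n^2$ interactions. Finally, $(n^2+1)/n^3<1/2$.

For Draw, fix the unordered pairs. They determine all clocks and phases, and hence which interactions supply the bits. Every agent obtains all its bits, since $\lambda/2\ge4m$. The orientations of the interactions are independent fair bits, which gives the claim about one agent. Two agents obtain equal strings only if $4m$ equations hold. Each equation is either false, because it compares the two roles of one interaction, or it involves two interactions and has probability $1/2$. An interaction occurs in at most two equations, so at least $4m/3$ of the equations involve disjoint sets of interactions. Thus the strings are equal with probability at most $2^{-4m/3}\le n^{-8}$. Sum over the pairs of agents.
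\qed
\end{proof}

\begin{lemma}\label{lem:errand}
Suppose that each agent enters a phase with at most $8$ \emph{errands} and receives no new ones. Suppose also that, throughout the core, each agent with an errand has at least $n/4$ possible partners with whom an interaction completes one. Then all errands are completed by the end of the core, except with probability $n^{-3}$.
\end{lemma}
\begin{proof}
In each step, an agent with an errand completes one with probability at least $1/(2n)$. Divide the core into $8$ equal parts. The probability that some agent with an errand completes none in some part is at most $8ne^{-\lambda/16}\le n^{-3}$.
\qed
\end{proof}

\section{Assigning Fractional Ranks}\label{sec:build}

In every round, the agents prepare new records, called \emph{drafts}, in their scratch variables. In this section, leader bits, demands and shares are those of the drafts.

The agents begin with a Draw phase, whose strings we call \emph{tags}. They spread the largest tag, and its owner sets its leader bit. Then $|X|$ Sum phases give everyone the census $N$. What follows is done for all $j\in J$ in parallel, and we drop the index $j$. The supply consists of $\sum_uw(u)$ rods, a number between $3n$ and $4n$.

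\subsection{Scattering the Rods}

Agent $u$ has $2w(u)$ slots. A slot is free or stores a nonempty range of consecutive rods. At first, the leader stores the whole supply in one slot, and all other slots are free. There are $\lceil\log4n\rceil$ phases of the following kind.

\begin{description}
\item[Scatter.] On entry, an agent flags each of its ranges that has more than one rod. When an agent with a flagged range meets an agent with a free slot, it splits the range as evenly as possible and hands over one part. Neither part is flagged.
\end{description}

\begin{lemma}\label{lem:scatter}
Suppose that the tags are distinct. After these phases, except with probability $\co(n^{-3}\log n)$, the supply is partitioned among the agents and every agent $u$ holds at most $2w(u)$ rods.
\end{lemma}
\begin{proof}
There are twice as many slots as rods. So at least $3n$ slots are always free, and they belong to at least $3n/8$ agents. Lemma \ref{lem:errand} applies, with the flagged ranges as errands. Each phase halves the largest length of a range, rounding up. In the end every range is a single rod.
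\qed
\end{proof}

\subsection{Balancing the Shares}

Let $e(u)=|S(u)|-w(u)W$ be the \emph{error} of $u$. The errors have sum $0$, and we must reduce them to at most $1$ in absolute value. Plain averaging would involve every agent in logarithmically many payments, and would cut its share into too many intervals. We therefore keep the errors on a fraction
\[
\alpha=\frac1{18L}
\]
of the agents, and move them to new agents each time we halve them.

All agents are initially \emph{unused}. For $i=L,L-1,\ldots,1$, they run the following two phases.

\begin{description}
\item[Cancel$_i$.] If $e(u)>0>e(v)$, then $u$ pays $2^i$ to $v$. For $i=L$, this means handing over a whole rod.
\item[Halve$_i$.] The agents that enter with a nonzero error are the \emph{senders} of this phase, and they mark themselves as used. Let a sender $u$ with $e(u)\ne0$ meet an unused agent $v$. If $e(u)>0$, then $u$ pays $2^{i-1}$ to $v$. Otherwise, $v$ pays $2^{i-1}$ to $u$. In both cases $v$ is marked as used, and we say that it is \emph{recruited}.
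\end{description}

\begin{lemma}\label{lem:cancel}
Suppose that the errors on entry to Cancel$_i$ have sum $0$ and are multiples of $2^i$ of absolute value at most $4\cdot2^i$, and that all payments are possible. Then, except with probability $n^{-3}$, at most $\alpha n$ agents leave the phase with a nonzero error.
\end{lemma}
\begin{proof}
Let $b\le4n$ be the sum of the positive errors divided by $2^i$. At least $b/4$ agents have an error of each sign. So a step of the core lowers $b$ by one with probability at least $b^2/(8n^2)$, and $b$ never grows.

Suppose that $b\le r$. While $b>r/2$, this probability is at least $r^2/(32n^2)$. By the Chernoff bound, after $\lceil32n^2/r\rceil$ steps we have $b\le r/2$, except with probability $e^{-r/8}$. Apply this for $r=4n,2n,n,\ldots$, as long as $r>\alpha n/2$. The total number of steps is at most $128n/\alpha+\co(\log n)$, which is less than $\lambda n$ for large $\kappa$. The total failure probability is $e^{-\Omega(n/\log n)}$. In the end $b\le\alpha n/2$, and at most $2b$ errors are nonzero.
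\qed
\end{proof}

\begin{lemma}\label{lem:build}
In a round, except with probability $\co(n^{-3}\log n)$, the tags are distinct and the drafts form a fractional ranking.
\end{lemma}
\begin{proof}
Assume the conclusions of Lemmata \ref{lem:basic} and \ref{lem:scatter}. Payments keep the supply partitioned into unions of coins, and keep the sum of the errors equal to $0$. Before and during Cancel$_L$, every agent $u$ holds at most $2w(u)$ whole rods and nothing else. So Lemma \ref{lem:cancel} applies to this phase.

We show that the following hold after Halve$_i$, by downward induction on $i$.
\begin{enumerate}
\item[(a)] The agents recruited in this phase have error $\pm2^{i-1}$. All other errors are $0$.
\item[(b)] Every unused agent $u$ holds exactly $w(u)\geq3$ whole rods.
\item[(c)] At most $9\alpha n(L-i+1)$ agents are used.
\end{enumerate}

We first check that the payments are possible. A sender of Halve$_L$ with error $aW>0$ has $a\le w(u)$. It holds $w(u)+a\ge2a$ rods and makes $2a$ payments. A sender of Halve$_L$ with a negative error needs no rod, since $L-1\ge h+2$. Every other agent that takes part in a payment after Cancel$_L$ is first recruited, and at that moment it holds at least three rods. After its recruitment, it takes part in either one cancellation or two payments as a sender. From then on it is used and has error $0$, so it takes part in no further payment. Thus three rods suffice, by Lemma \ref{lem:pay}.

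For $i<L$, statement (a) for $i+1$ shows that Lemma \ref{lem:cancel} applies to Cancel$_i$. So Halve$_i$ has at most $\alpha n$ senders, for every $i$. Each has at most $8$ payments to make or receive, and these are its errands. The phase therefore marks at most $9\alpha n$ agents, which gives (c). In particular, at least $n-9\alpha nL=n/2$ agents are always unused. By Lemma \ref{lem:errand}, all senders reach error $0$, which gives (a). An unused agent left Cancel$_L$ with error $0$ and has taken part in no payment since, which gives (b).

After Halve$_1$, all errors lie in $\{-1,0,1\}$. Every agent held at most $8$ rods after Cancel$_L$ and took part in at most $8$ later payments. So its share never has more than $24$ intervals, and the drafts are well-formed. We have used $\co(\log n)$ events, each failing with probability at most $n^{-3}$.
\qed
\end{proof}

\section{Exposing an Overlap}\label{sec:expose}

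We now return to the actual records, which the adversary may have written. Inconsistent records are easy to detect. The hard case is that of consistent records in which a few coins, perhaps only one, have two owners. We first locate such a coin by a fast procedure that may err. We then confirm the finding by a test that gives no false alarms.

\subsection{Locating a Duplicated Coin}

Identify a coin $\gamma\subseteq U(N)$ with its left endpoint, read as an element of the field $GF(2^m)$. A \emph{seed} is a string of $4m$ bits, read as a polynomial $f$ of degree at most $3$ over this field. Let $R_f$ be the union of the coins $\gamma\subseteq U(N)$ for which the last bit of $f(\gamma)$ is $0$.

\begin{lemma}\label{lem:seed}
Suppose that the records are consistent and that some coin has two owners. For a uniform seed $f$, we have $g(R_f)>0$ with probability at least $3/32$.
\end{lemma}
\begin{proof}
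Let $\epsilon_\gamma=1$ if $\gamma\subseteq R_f$, and $\epsilon_\gamma=-1$ otherwise. These signs are uniform and four-wise independent. Flipping the last bit of the constant coefficient of $f$ negates all of them. So $Z=\sum_\gamma\epsilon_\gamma g(\gamma)$ is symmetrically distributed, and
\[
\E Z^2=\sum_\gamma g(\gamma)^2\ge\theta^2,\qquad \E Z^4\le3(\E Z^2)^2 .
\]
By the Paley--Zygmund inequality, $Z^2\ge\E Z^2/4$ with probability at least $(3/4)^2/3=3/16$. Hence $Z\ge\theta/2$ with probability at least $3/32$. In that case, Lemma \ref{lem:cert}(ii) gives
\[
2g(R_f)=Z+g(U(N))\ge\theta/2-|J|n>0 . \tag*{\qed}
\]
\end{proof}

The \emph{search} begins with $\lceil32\ln n\rceil$ trials of three phases each. In a trial, the leader of the drafts draws a seed $f$ and spreads it, all other agents entering Spread with $0$. The agents then sum the numbers $|S(u)\cap R_f|$. Each agent computes $|R_f|$ from $N$ and $f$, and so learns $g(R_f)$. The agents keep the first seed that gives a positive excess. If there is none, the search has no result.

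Otherwise, they set $I=[0,2^m)$ and run $m$ more Sum phases. For an interval $I'$, let $R_{f,I'}$ be the union of the coins of $R_f$ whose left endpoints lie in $I'$. In each phase, the agents compute $g(R_{f,I'})$ for the lower half $I'$ of $I$. If it is positive, they replace $I$ by its lower half, and otherwise by its upper half. In the end $I=\{z\}$, and $z$ is the \emph{suspect}.

\begin{lemma}\label{lem:search}
Suppose that, in a round, the records are consistent and some coin has two owners. Except with probability $2n^{-3}$, all agents obtain the same suspect $z$, and $z$ lies in the shares of at least two agents.
\end{lemma}
\begin{proof}
Condition on the unordered pairs and on the tags, which are distinct except with probability $n^{-6}$. The seeds come from the orientations of later interactions, so they are independent and uniform. By Lemma \ref{lem:seed}, all trials fail with probability at most $(29/32)^{32\ln n}\le n^{-3}$. All sums are exact, so all agents take the same decisions. By additivity, $g(R_{f,I})>0$ holds throughout the bisection. At its end, $R_{f,I}$ is a single coin with left endpoint $z$.
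\qed
\end{proof}

\subsection{Confirming the Suspicion}\label{sec:confirm}

Under an unlucky schedule the search may accuse any point. So we ask the owners of the suspect to identify themselves. This is the only place where the three settings differ. In each, an agent has a signature, can \emph{renew} it, and \emph{recognizes} certain signatures as possibly its own.

\begin{description}
\item[(I)] The signature is the id, and renewing has no effect. An agent recognizes only its own id.
\item[(U)] The signature is a pair $(k,\tau)$ with $k\in\mathbb N$. To renew it, an agent increments $k$ and sets $\tau$ to its current tag. It recognizes its current signature and all $(k',\tau')$ with $k'<k$.
\item[(B)] The signature is as in (U), but $k$ is kept modulo $M=2nG+1$. An agent recognizes its current signature and all $(k',\tau')$ with $(k-k')\bmod M\in[1,nG]$.
\end{description}

In all three cases, \emph{two agents with different signatures cannot both recognize each other's signature}. For (B), this holds because the two differences $(k-k')\bmod M$ and $(k'-k)\bmod M$ are both $0$ or add up to $2nG+1$.

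A \emph{claim} is a pair $(z,s)$ of a point and a signature. The scratch variables of an agent include two places for claims and a bit $alarm$, whose erased value is $0$. A stored claim has an \emph{age}. At the beginning of every interaction of its holder, in any phase, the age is incremented, and the claim is deleted if the age reaches $n$. A copy of a claim inherits its age.

\begin{description}
\item[Check.] On entry, an agent $u$ whose suspect $z$ lies in $S(u)$ renews its signature. It then stores the claim $(z,s)$ with age $0$, where $s$ is the new signature. Under the rule, both agents keep the lexicographically largest and smallest of the claims that they hold, preferring the younger of two equal claims. Then each of the two agents $u$ sets $alarm\leftarrow1$ if
\begin{enumerate}
\item its record is not well-formed, or
\item its partner's record has a different vector $N$, or
\item it holds a claim $(z,s)$ with $z\in S(u)$ and does not recognize $s$.
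\end{enumerate}
\end{description}

\begin{lemma}\label{lem:alarm}
Suppose that, in a round, the records do not form a fractional ranking. Except with probability $3n^{-3}$, some agent leaves Check with $alarm=1$.
\end{lemma}
\begin{proof}
Every agent interacts in the core, so an ill-formed record is noticed. If two agents have different vectors $N$, then so do two interacting agents on a chain between them.

Otherwise, the records are consistent and some coin has two owners. Assume that the tags are distinct and that the conclusion of Lemma \ref{lem:search} holds. Then at least two agents issue claims about $z$, and their signatures are distinct. So the largest and the smallest claim come from different agents $u$ and $v$. The age of a claim is at most the length of a chain within the round, which is $\co(\log^2n)<n$. Hence no claim expires, and by the end of the core each of $u$ and $v$ has received the claim of the other. Neither has renewed its signature again, so one of them raises the alarm.
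\qed
\end{proof}

\section{Recovering from Arbitrary Configurations}\label{sec:main}

The complete protocol $\mathcal R$ is Protocol \ref{prot:frame} with the following phases after phase $1$.
\begin{enumerate}
\item The phases of Section \ref{sec:build}, which prepare the drafts.
\item The search and the Check phase of Section \ref{sec:expose}, which examine the records and do not alter the drafts.
\item A Spread phase on the bit $alarm$.
\item Phase $P$, whose rule is empty. On entry, an agent with $alarm=1$ replaces its record by its draft. Then, in either case, it erases its scratch variables.
\end{enumerate}
Thus $P=\co(\log n)$, independently of $\kappa$. Records change only on entry to phase $P$, so in a round they are fixed while they are being examined.

Call a configuration \emph{clean} if the records form a fractional ranking, no alarm is set, and no claim is stored. By Lemma \ref{lem:cert}, a clean configuration is correct.

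\subsection{Convergence}

\begin{lemma}\label{lem:conv}
From any configuration, $\mathcal R$ reaches a clean configuration within $\co(\log^2n)$ time, with probability at least $1-1/n$ and in expectation.
\end{lemma}
\begin{proof}
Consider $200(P+1)$ blocks, which last $\co(\log^2n)$ time. By Lemma \ref{lem:reg}, they are all regular except with probability $n^{-3}$. By Lemma \ref{lem:clock}, they then contain a round, which we take to begin with the first starting configuration at the end of a block. Assume the conclusions of Lemmata \ref{lem:build} and \ref{lem:alarm} for this round. The total failure probability is $\co(n^{-3}\log n)\le1/n$.

After the last Spread phase, all agents have the same bit $alarm$. If it is $1$, all of them adopt their drafts, which form a fractional ranking. If it is $0$, all of them keep their records, which form a fractional ranking by Lemma \ref{lem:alarm}. On entry to phase $P$, every agent erases its alarm and its claims, and it acquires no new ones in that phase. So the configuration at the beginning of $B_P$ is clean.

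The argument applies from every configuration. Repeating it after each failure gives the bound on the expectation.
\qed
\end{proof}

\subsection{Stability}

After a clean configuration, the schedule may desynchronize the clocks, spoil the drafts and mislead the search. None of this affects the outputs.

\begin{lemma}\label{lem:stable}
In settings (I) and (U), a clean configuration is output stable. In setting (B), no finite or infinite $G$-bounded schedule from a clean configuration changes an output.
\end{lemma}
\begin{proof}
A record changes only if an alarm is set. Suppose that this happens, and let $u$ be the first agent to set one. Up to that moment the records are the original fractional ranking. So $u$ must hold a claim $(z,s)$ with $z\in S(u)$ whose signature it does not recognize. This claim was issued after the clean configuration, by an agent whose shares contain $z$. The shares are disjoint, so that agent is $u$ itself.

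In (I) and (U), an agent recognizes all its earlier signatures, and we have a contradiction.

In (B), trace the copy held by $u$ back to the interaction in which the claim was issued. This gives a sequence of interactions in which any two successive ones are successive interactions of one agent. They are therefore at most $G$ steps apart. The age grows by one each time and is less than $n$. So the claim was issued fewer than $nG$ steps ago, and $u$ has renewed its signature fewer than $nG$ times since. Hence $u$ recognizes $s$, which is again a contradiction.
\qed
\end{proof}

Together, these lemmata give our main result.

\begin{theorem}[Recovery Theorem]\label{the:main}
From any configuration, under the uniform scheduler, protocol $\mathcal R$ reaches a correct configuration $C$ within $\co(\log^2n)$ time, with probability at least $1-1/n$ and in expectation, such that the following hold.
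\begin{description}
\item[(I)] With unique ids, $C$ is output stable and the protocol uses $\co(\log n)$ space.
\item[(U)] With anonymous agents and unbounded counters, $C$ is output stable. During the first $t$ interactions of any schedule, the protocol uses $\co(\log(n+K+t))$ space, where $K$ is the largest counter value that occurs in the initial configuration.
\item[(B)] With anonymous agents and any fixed integer $c\geq 1$, the protocol uses $\co(\log n)$ space, and no $n^{c+1}$-bounded schedule from $C$ changes an output. Under the uniform scheduler, the expected time until an output changes is at least $e^{n^c}$.
\end{description}
\end{theorem}
\begin{proof}
Let $C$ be the first clean configuration, and apply Lemmata \ref{lem:cert}, \ref{lem:conv} and \ref{lem:stable}.

An agent has a constant number of variables, which successive phases reuse. Apart from the counters in (U), they all have $\co(\log n)$ bits. The largest counter in the population grows by at most one per interaction. The updates need no more space than this. In particular, sizes such as $|S(u)\cap R_{f,I}|$ are found by enumerating the points below $n^6$, and an irreducible polynomial defining $GF(2^m)$ is found by exhaustive search.

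Finally, consider (B) under the uniform scheduler. A given agent misses $G$ given interactions with probability $(1-2/n)^G\le e^{-2n^c}$. So the first $t=\lceil2ne^{n^c}\rceil$ interactions after $C$ are $G$-bounded except with probability $tne^{-2n^c}\le1/2$. The expected time until an output changes is therefore at least $t/(2n)\ge e^{n^c}$.
\qed
\end{proof}

The recovery time is within a logarithmic factor of optimal. Indeed, if all agents start as leaders, then all but one of them must interact, and this takes $\Omega(\log n)$ expected time \cite{BCC21}.

\section{Two Consequences}\label{sec:cons}

\subsection{Symmetric Predicates}

As in \cite{CMNPS}, let $SSPACE(\log n)$ be the class of symmetric predicates that are decidable in deterministic logarithmic space. It contains exact majority and all other semilinear predicates, as well as the multiplication and power-of-two predicates of \cite{CMNPS}.

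\begin{corollary}\label{cor:pred}
Every predicate in $SSPACE(\log n)$ can be computed from arbitrary initial configurations with the time, space and stability guarantees of Theorem \ref{the:main}. If only the memory kept between interactions is counted, the same holds for every symmetric predicate.
\end{corollary}
\begin{proof}
Each agent outputs the value of the predicate on the sorted string described by its vector $N$. Any symbol of this string can be computed from $N$ and its position. So the agent can simulate a logarithmic-space machine on it.
\qed
\end{proof}

\subsection{Collision Detection}

In collision detection \cite{BCC21,AS24}, the agents are anonymous and start in a common state. Agent $u$ has a read-only rank $r(u)\in[0,n)$. All agents must stabilize, with probability $1$, to the output $1$ if two ranks are equal, and to $0$ otherwise. Here we need none of the three preconditions. Unlike the protocol of \cite{AS24}, ours uses the value of $n$, and its number of states is a larger polynomial.

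\begin{theorem}\label{the:cd}
Collision detection is solved by a protocol with $n^{\co(1)}$ states that reaches an output stable configuration within $\co(\log^2n)$ time, with probability at least $1-1/n$ and in expectation.
\end{theorem}
\begin{proof}
Let the supply be $[0,n)$, let the coins be its single points, and let $S(u)=\{r(u)\}$. Start all clocks at $0$. In each round, the agents draw tags, elect a leader, and run the search, Check with its third test only, and a Spread phase on $alarm$.

When an agent first issues a claim, it adopts its current tag as a permanent signature, and it recognizes no other. The bit $alarm$ is the output. It is never erased, it is passed on in every interaction, and it is also set when two agents of equal rank meet.

If the ranks are distinct, then every claim about $r(u)$ carries the permanent signature of $u$. So no schedule raises an alarm, and the initial configuration is output stable.

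Suppose that two ranks are equal. The total excess is exactly $0$, and some coin has excess at least $1$. So the proof of Lemma \ref{lem:seed} gives $2g(R_f)=Z\ge1/2$ with probability at least $3/32$. The initial configuration is a starting one, and the proofs of Lemmata \ref{lem:search} and \ref{lem:alarm} apply to the first round. Hence, with probability at least $1-1/n$, all agents output $1$ at its end, and they do so forever. In the remaining case, a direct meeting followed by the spreading of the alarm takes $\co(n)$ expected time. This adds $\co(1)$ to the expectation.
\qed
\end{proof}

\section{Conclusions - Future Research Directions}\label{sec:conc}

We showed that passively mobile machines with logarithmic memories can recover from the corruption of all their memories in $\co(\log^2n)$ time. They regain a unique leader and an exact count of their inputs. It suffices that they know $n$ and have one of the following: unique ids, an unbounded counter, or a polynomial bound on how long an agent can stay idle. The main step was to give up consecutive ranks. Fractional ranks support the same pigeonhole argument, and they can be built and tested in polylogarithmic time.

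We have not settled the case of anonymous agents with polynomially many states whose outputs must be stable under \emph{all} schedules. In our construction, the only obstacle is a pair of agents with overlapping shares and equal signatures that can no longer be renewed safely. Can such a pair be exposed quickly, or does this case need polynomial time? By Theorem \ref{the:main}, a proof of such a lower bound would have to use anonymity, the finiteness of the memory and very long idle periods, all at once.

Other questions concern the running time and the type of faults. Can the recovery time be reduced to $\co(\log n)$ with $\co(\log n)$ bits? Can fractional rankings be maintained when some agents crash or behave maliciously?

\end{document}
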